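\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cls}{Classification theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp estimates for fully bubbling Toda systems]{A short proof of the sharp estimates for fully bubbling solutions of $SU(n+1)$ Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lin--Wei--Zhang estimates for fully bubbling solutions of the $SU(n+1)$ Toda system: the pointwise approximation, the convergence rate of the masses, the location of the blow-up points, and the $\p_z^2$ condition. We show that the $W$-invariants of the rescaled solution are $O(\e^2)$. The approximating entire solution can then be read off from a Taylor polynomial, and nondegeneracy of the linearized system is not needed. We also restore terms that are missing from the original statement of the $\p_z^2$ condition when $n\ge3$, and show by an example that they cannot be omitted.
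\end{abstract}
\maketitle

\section{Statements and background}

Let $A=(a_{ij})$ be the $n\times n$ Cartan matrix: $a_{ii}=2$, $a_{i,i\pm1}=-1$, and the other entries vanish. For a vector $v=(v_1,\dots,v_n)$ put $v^i=(A^{-1}v)_i$ and $v^0=v^{n+1}=0$, so that $v_i=2v^i-v^{i-1}-v^{i+1}$. Put $d_i=i(n+1-i)$; then $(Ad)_i=2$. We write $\p=\p_z$, $\Delta=4\p\pb$, $\jb y=1+|y|$ and $B_r=\{|z|<r\}$. Sequences are indexed by $k$, which is large and usually suppressed. Constants are independent of $k$.

A \emph{bubble} is a solution of $-\Delta U_i=\sum_ja_{ij}e^{U_j}$ on $\C$ with all $e^{U_i}$ integrable. The following result of Jost--Wang \cite{JW}, in the form given by Lin--Wei--Ye \cite{LWY}, is needed to state the theorems. It is the only result on Toda systems that we use to prove them.

\begin{cls}
The bubbles are exactly the functions given by
\[
e^{-U^m}=2^{m(m-1)}\det(\p^a\pb^bF)_{0\le a,b<m},\qquad
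F=\sum_{j=0}^n\lambda_j|P_j|^2,\qquad P_j=z^j+\sum_{s<j}c_{js}z^s,
\]
for $1\le m\le n$, where $c_{js}\in\C$, $\lambda_j>0$ and $\prod_j\lambda_j=2^{-n(n+1)}\prod_j(j!)^{-2}$.
\end{cls}

We call $(\lambda_j,c_{js})$ the parameters of $U$. For $2\le l\le n$ define, using the Wirtinger derivative,
\begin{equation}\label{defT}
b_i(U)=\lim_{z\to\infty}|z|^4e^{U_i},\qquad
T_{il}(U)=-2\lim_{r\to\infty}\int_{B_r}\frac{\p U^i}{\p c_{n+2-l,\,n-l}} .
\end{equation}
By Lemma \ref{bub} below these limits exist and $b_i>0$.

\subsection*{The local theorem}
Let $B=B_\sigma$, and let $u=u^k\in C^2(B)\cap C(\overline B)$ solve
\[
\Delta u_i+\sum_ja_{ij}h_je^{u_j}=0\quad\text{in }B .
\]
The positive functions $h_i$ may depend on $k$. We make the following assumptions.
\begin{itemize}
\item[(H1)] $\log h_i$ is bounded in $L^\infty(B)$ and in $C^m_{\rm loc}(B)$ for every $m$.
\item[(H2)] $\int_Bh_ie^{u_i}\le C$ and $\osc_{\p B}u_i\le C$. The origin is the only blow-up point: $u_i\le C(r)$ on $\overline B\setminus B_r$ for every $r>0$.
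\item[(H3)] (Full bubbling.) There are $\e=\e_k\to0$ such that $u_i+2\log\e\le C$ and $u_i(\e y)+2\log\e+\log h_i(0)\to U_i^\infty(y)$ in $C^2_{\rm loc}(\C)$, where $U^\infty$ is a bubble.
\end{itemize}
Let $H_i$ be the harmonic function with $H_i(0)=0$ for which $u_i-H_i$ is constant on $\p B$. Put
\[
g_i=\log\frac{h_i}{h_i(0)}+H_i,\qquad
v_i(y)=(u_i-H_i)(\e y)+2\log\e+\log h_i(0),\qquad R=\sigma/\e .
\]

\begin{thm}\label{local}
There are bubbles $U=U^k$, whose parameters converge to those of $U^\infty$, such that for $1\le i\le n$ and $2\le l\le n$:
\begin{itemize}
\item[(a)] $|v_i-U_i|\le C\e^2\jb y$ and $|\nabla(v_i-U_i)|\le C\e^2$ in $B_R$;
\item[(b)] $\nabla g_i(0)=O(\e)$;
\item[(c)] $\displaystyle\int_Bh_ie^{u_i}=4\pi d_i+\frac\pi2\,b_i(U)\,\Delta\log h_i(0)\,\e^2|\log\e|+O(\e^2)$;
\item[(d)] $\displaystyle\sum_{i=1}^nT_{il}(U)\,\Delta g_i(0)+4\pi l(l-1)\,\p^2(g_l-g_{l-1})(0)=O(\e)$.
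\end{itemize}
\end{thm}

\subsection*{The theorem on a surface}
Let $M$ be a closed Riemannian surface of area $1$, with Gauss curvature $K$ and Green's function $G$, so that $-\Delta_MG(\cdot,q)=\delta_q-1$. Let $h_i$ be positive smooth functions on $M$. Let $u=u^k$ solve
\begin{equation}\label{toda}
\Delta_Mu_i+\sum_ja_{ij}\rho_j(h_je^{u_j}-1)=0,\qquad\int_Mh_ie^{u_i}=1,
\end{equation}
where $\rho=\rho^k$ converges in $(0,\infty)^n$. Let $p_1,\dots,p_L$ be the blow-up points, so that $u$ is bounded above on compact subsets of their complement. Let $p_t^k\to p_t$ maximize $\max_iu_i$ in a fixed neighbourhood of $p_t$. Write the maximum as $-2\log\e_t$, and put $\e=\min_t\e_t$.

We use conformal coordinates $x\in B_\sigma$ centred at the points $p_t^k$. They are chosen to converge smoothly as $k\to\infty$, to have disjoint closed discs, and to give the metric the form $e^\nu|dx|^2$ with $\nu(0)=0$ and $\nabla\nu(0)=0$. In these coordinates write $G(x,\xi)=-\frac1{2\pi}\log|x-\xi|+\gamma(x,\xi)$. The sequence is \emph{fully bubbling} if, for each $t$,
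\begin{equation}\label{resc}
u_i(\e_ty)+2\log\e_t+\log\big(\rho_ih_i(p_t^k)\big),\qquad 1\le i\le n,
\end{equation}
converges in $C^2_{\rm loc}(\C)$ to a bubble. Put $\kappa_{it}=\Delta_M\log h_i(p_t^k)+8\pi L-2K(p_t^k)$.

\begin{thm}\label{global}
For a fully bubbling sequence all $\e_t$ are comparable to $\e$, and there are bubbles $U_t^k$ that differ from \eqref{resc} by $O(\e\jb y)$ for $|y|\le\sigma/\e_t$. Moreover, for all $i$, $t$ and $2\le l\le n$:
\begin{itemize}
\item[(i)] $\displaystyle\rho_i-4\pi d_iL=\sum_tc_{k,i,t}\,\kappa_{it}\,\e^2|\log\e|+O(\e^2)$, with $C^{-1}\le c_{k,i,t}\le C$;
\item[(ii)] $\displaystyle\nabla\log h_i(p_t^k)+8\pi\nabla_1\gamma(p_t^k,p_t^k)+8\pi\sum_{s\ne t}\nabla_1G(p_t^k,p_s^k)=O(\e)$;
\item[(iii)] $\displaystyle\sum_{i=1}^n\kappa_{it}T_{il}(U_t^k)+4\pi l(l-1)\,\p^2(\log h_l-\log h_{l-1})(p_t^k)=O(\e)$.
\end{itemize}
\end{thm}

Theorem \ref{global} is the main result (Theorems 1.1--1.3) of Lin, Wei and Zhang \cite{LWZ}. Theorem \ref{local} is their Theorem 3.1 and Corollary 3.1. We refer throughout to the arXiv version. Since $4\p^2=\p_{11}-\p_{22}-2\sqrt{-1}\,\p_{12}$, the real and imaginary parts of (iii) are their $2n-2$ identities, with our $T$ equal to their $T-\sqrt{-1}\,\tilde T$.

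\subsection*{A correction}
In \cite{LWZ} the sums in (d) and (iii) are stated with only the terms $i=l-1$ and $i=l$. For $n\le2$ this makes no difference. For $n\ge3$ the computation in \cite{LWZ} also produces the full sum, and the other terms are dropped in the last line of the proof of Theorem 3.1. The two-term statement is false for $n=3$, as we prove in the appendix. The appendix is not used elsewhere. Also, the constant $\pi/2$ in (c) is printed as $\pi$ in \cite{LWZ}; this does not affect (i).

\subsection*{Previous proofs}
The case $n=1$ is due to Chen and Lin \cite{CL}. The case $n=2$, with a weaker error in (iii), is due to Lin, Wei and Zhao \cite{LWZhao}, building on Jost, Lin and Wang \cite{JLW}. For general $n$, the only proof I know is that of \cite{LWZ}. It has three stages.
\begin{enumerate}
\item A rough decay estimate is taken from \cite{LWZ1}.
\item An approximation with error $O(\e\jb y)$ is taken from \cite{LWZ2}. There the bubble is found by interpolation at $n^2+2n$ specially constructed points. The error is estimated by a contradiction argument that rests on the nondegeneracy theorem of \cite{LWY}.
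\item After a long expansion of determinants, (b) is obtained by testing against $2n$ solutions of the linearized system. A second contradiction argument, again using nondegeneracy, gives (a). Then (c) and (d) follow by integration.
\end{enumerate}

\subsection*{What is new}
We obtain the error $O(\e^2)$ directly. If $\log h_i$ is absorbed into the unknown, the rescaled solution $w$ satisfies the constant-coefficient system up to a source of size $\e^2$. The function $e^{-w^1}$ is annihilated by an operator $\p^{n+1}+W_2\p^{n-1}+\dots+W_{n+1}$, and the Cauchy--Pompeiu formula gives $W_m=O(\e^2)$. Hence $e^{-w^1}$ is locally a polynomial up to $O(\e^2)$, and this polynomial defines the bubble. One use of Green's formula then gives (a) and (b) together.

This argument is Steps 2--4 below. It removes the whole of stage (2), the nondegeneracy theorem, both contradiction arguments, and the test functions for (b). The determinant expansions reduce to Lemma \ref{bub}, and we include a short proof of stage (1). Our constants depend on a number of derivatives of $h_i$ that grows with $n$. This is no restriction in the setting of \cite{LWZ}, where the $h_i$ are fixed and smooth.

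The operator and its coefficients, the $W$-invariants, are classical for constant $h_i$; see for example \cite{BG}. The invariants are used in \cite{LWY} to classify bubbles. Nie \cite{Nie} uses them to find the blow-up masses for constant $h_i$, and notes that $\Delta\log h_i$ destroys their holomorphicity. A related almost flat connection is used in \cite{JLW}. In Step 1, the use of the Pohozaev identity comes from \cite{LWZ1}, and its proof by symmetrization follows the method of Ohtsuka and Suzuki \cite{OS}. Step 5 and Section \ref{sec:global} follow the plan of \cite{LWZ}.

\section{Bubbles at infinity}

Fix $2\le l\le n$. Put $j=n+2-l$, $c=c_{j,j-2}$ and $\psi=-2\,\p U/\p c$. Differentiating $-\Delta U^i=e^{U_i}$ gives
\begin{equation}\label{lin}
-\Delta\psi^i=e^{U_i}\psi_i .
\end{equation}

\begin{lem}\label{bub}
Near $z=\infty$, the function $U_i+4\log|z|$ is smooth in $1/z$ and the parameters. Moreover $\int_\C e^{U_i}=4\pi d_i$, and
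\begin{equation}\label{psi}
\psi^i=l(l-1)(\delta_{i,l-1}-\delta_{il})\,z^{-2}+O(|z|^{-3}).
\end{equation}
For any polynomials $q_1,\dots,q_n$ in $z,\bar z$ of degree at most $2$,
\begin{equation}\label{mom}
-\sum_i\int_\C q_ie^{U_i}\psi_i=\sum_iT_{il}\,\Delta q_i+4\pi l(l-1)\,\p^2(q_l-q_{l-1}).
\end{equation}
\end{lem}

\begin{proof}
For $I\subset\{0,\dots,n\}$ let $Q_I$ be the Wronskian of $(P_s)_{s\in I}$ and let $\lambda_I=\prod_{s\in I}\lambda_s$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
e^{-U^m}=2^{m(m-1)}\sum_{|I|=m}\lambda_I|Q_I|^2 .
\end{equation}
By Vandermonde's formula, the Wronskian of $z^{s_1},\dots,z^{s_m}$ is $\prod_{a<b}(s_b-s_a)\,z^{\sum s_a-\binom m2}$. So $Q_J$ has degree $d_m$ for $J=\{n+1-m,\dots,n\}$, and every other $Q_I$ in \eqref{CB} has smaller degree. Hence $U^m+2d_m\log|z|$ is smooth at infinity. This gives the first claim, and also $\int e^{U_m}=-\int\Delta U^m=4\pi d_m$. It also shows that expansions at infinity may be differentiated and are locally uniform in the parameters.

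The derivative $\p_c$ replaces $P_j$ by $z^{j-2}$, so $\deg\p_cQ_I\le\deg Q_I-2$. Thus $\psi^m=2\,\p_cQ_J/Q_J+O(|z|^{-4})$. If $m<l-1$, then $j\notin J$ and $\p_cQ_J=0$. Otherwise Vandermonde's formula gives
\[
\frac{\p_cQ_J}{Q_J}=z^{-2}\prod_{s\in J\setminus\{j\}}\frac{s-j+2}{s-j}+O(|z|^{-3}).
\]
Here $s-j$ runs over the nonzero integers from $l-1-m$ to $l-2$. The product is $\binom l2$ for $m=l-1$, is $-\binom l2$ for $m=l$, and is $0$ for $m>l$. This proves \eqref{psi}.

Finally, by \eqref{lin} and Green's identity,
\[
-\int_{B_r}q_ie^{U_i}\psi_i=\Delta q_i\int_{B_r}\psi^i+\int_{\p B_r}(q_i\,\p_r\psi^i-\psi^i\,\p_rq_i).
\]
If $\psi^i=az^{-2}+O(|z|^{-3})$, only the term $\frac12(\p^2q_i)z^2$ of $q_i$ contributes to the limit of the boundary integral, and the limit is $-4\pi a\,\p^2q_i$. Summing over $i$ gives \eqref{mom}.
\end{proof}

\section{Proof of Theorem \ref{local}}

By (H1) and (H2), $g$ is bounded in $L^\infty(B)$ and in each $C^m_{\rm loc}(B)$, and $g(0)=0$. Put
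\[
w_i(y)=v_i(y)+g_i(\e y),\qquad\text{so that}\qquad e^{w_i}\,dy=h_ie^{u_i}\,dx\quad(x=\e y).
\]
Then $v$ is constant on $\p B_R$, and in $B_R$ we have $w_i\le C$ and
\begin{equation}\label{eqw}
-\Delta v^i=e^{w_i},\qquad -\Delta w^i=e^{w_i}-\e^2(\Delta g^i)(\e y).
\end{equation}
By (H3) and interior estimates, $w\to U^\infty$ in $C^\infty_{\rm loc}(\C)$.

We use two elementary bounds. The Dirichlet Green's function of any disc has gradient at most $1/(\pi|y-\eta|)$. Also, for $s>1$, $N\ge0$ and all $y$,
\begin{equation}\label{pot}
\int_{|\eta|\ge N}\frac{\jb\eta^{-s}}{|y-\eta|}\,d\eta\le C_s\jb N^{1-s}.
\end{equation}
To see \eqref{pot}, bound the integrand by $\jb\eta^{-s}/|\eta|$ where $|y-\eta|\ge|\eta|$, and by $\jb{\max(N,|y-\eta|)}^{-s}/|y-\eta|$ elsewhere.

\subsection*{Step 1. Rough decay}
We claim that
\begin{equation}\label{decay}
e^{w_i}\le C\jb y^{-7/2}\ \text{ in }B_R,\qquad
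|\nabla^aw_i|\le C_a\jb y^{-a}\ \text{ in }B_{R/2}\quad(a\ge1).
\end{equation}
It suffices to find, in every subsequence, a further subsequence on which these bounds hold. So we may assume that $f_i=h_ie^{u_i}$ converges weakly to a finite measure. Let $\mu_i$ be its mass at $0$. By (H3), $\mu_i\ge4\pi d_i$. Green's formula gives
\begin{equation}\label{rep}
\log f_i(x)=\text{const}+g_i(x)+\sum_ja_{ij}\int_BG_B(x,\xi)f_j(\xi)\,d\xi,
\end{equation}
where $G_B+\frac1{2\pi}\log|x-\xi|$ and its gradient are bounded when $\min(|x|,|\xi|)\le\sigma/2$.

Let $X(x)=x\chi(x/r)$, where $r$ is small, $\chi\in C_c^\infty(B_2)$ and $\chi=1$ on $B_1$. Insert \eqref{rep} into $\int f_i\operatorname{div}X=-\int f_i\,X\cdot\nabla\log f_i$. Summing over $i$ and symmetrizing, we get
\[
\sum_i\int f_i\operatorname{div}X=\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(X(x)-X(\xi))\cdot(x-\xi)}{|x-\xi|^2}f_i(x)f_j(\xi)+O(r).
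\]
The kernel and $\operatorname{div}X$ are bounded independently of $r$. The kernel equals $1$ on $B_r\times B_r$ and is $O(\sqrt r)$ outside $B_{\sqrt r}\times B_{\sqrt r}$. The limiting mass of $\{r\le|x|\le\sqrt r\}$ tends to $0$ with $r$. Letting $k\to\infty$ and then $r\to0$, we obtain $8\pi\sum_i\mu_i=\mu\cdot A\mu$. In terms of $\mu'=\mu-4\pi d\ge0$ this reads $\mu'\cdot A\mu'+8\pi\sum_i\mu_i'=0$. Since $A$ is positive definite, $\mu=4\pi d$.

Given $\delta>0$, we can therefore fix $N\ge1$ and $r\le\sigma/2$ so that, for large $k$,
\[
\int_{|\eta|<N}e^{w_j}=4\pi d_j+O(\delta),\qquad\int_{N<|\eta|<r/\e}e^{w_j}=O(\delta).
\]
Since $f_j$ is bounded outside $B_r$, \eqref{rep} gives, for all $y\in B_R$,
\[
w_i(y)-w_i(0)=\frac1{2\pi}\sum_ja_{ij}\int_{|\eta|<r/\e}\log\frac{|\eta|}{|y-\eta|}\,e^{w_j(\eta)}\,d\eta+O(1).
\]
Let $|y|\ge2N$. For $|\eta|<N$ the logarithm is $-\log|y|+\log|\eta|+O(1)$. For $|\eta|\ge N$ its modulus is at most $\log\jb y+\log^+(1/|y-\eta|)$. As $e^{w_j}\le C$, it follows that
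\[
w_i(y)=-(4+O(\delta))\log|y|+O_\delta(1).
\]
Taking $\delta$ small proves the first bound in \eqref{decay}.

Green's formula now gives $|\nabla v(y)|\le C\int\jb\eta^{-7/2}|y-\eta|^{-1}d\eta\le C/\jb y$; split at $|\eta|=|y|/2$ and use \eqref{pot}. Hence $|\nabla w|\le C/\jb y$ in $B_{3R/4}$. For $y_0\in B_{R/2}$ and $s=\jb{y_0}/4$, the function $w(y_0+s\,\cdot)-w(y_0)$ is therefore bounded in $C^1(B_1)$. It solves the rescaled system \eqref{eqw}, whose coefficients $s^2e^{w_i(y_0)}$ are bounded and whose source is bounded in every $C^m$. Interior estimates give the second bound in \eqref{decay}.

\subsection*{Step 2. The $W$-invariants are $O(\e^2)$}
For $0\le j\le n$ put $\varphi_j=w^j-w^{j+1}$. Then $\sum_j\varphi_j=0$ and $\varphi_j-\varphi_{j-1}=w_j$. Put $E_j=\frac14e^{w_j}$ for $1\le j\le n$, and $E_0=E_{n+1}=0$. By \eqref{eqw},
\begin{equation}\label{phi}
\p\pb\varphi_j=E_{j+1}-E_j+\theta_j,\qquad\theta_j=\tfrac14\e^2(\Delta g^j-\Delta g^{j+1})(\e y).
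\end{equation}
In $B_{R/2}$ we have $|\nabla^a\theta_j|\le C_a\e^{2+a}\le C_a'\e^2\jb y^{-a}$ for $a\ge0$.

Define operators $D_j=\p-(\p\varphi_j)=e^{\varphi_j}\circ\p\circ e^{-\varphi_j}$, and define functions $W_m$ by
\[
\mathcal D=D_nD_{n-1}\cdots D_0=\p^{n+1}+\sum_{m=2}^{n+1}W_m\,\p^{n+1-m}.
\]
As operators, $[\pb,D_j]=E_j-E_{j+1}-\theta_j$ and $D_jE_j=E_jD_{j-1}$. Expand $[\pb,\mathcal D]$ by the Leibniz rule. The two terms containing $E_j$ add up to
\[
D_n\cdots D_{j+1}\,(E_jD_{j-1}-D_jE_j)\,D_{j-2}\cdots D_0=0.
\]
What remains is the operator identity
\begin{equation}\label{key}
\sum_{m=2}^{n+1}(\pb W_m)\,\p^{n+1-m}=-\sum_{j=0}^nD_n\cdots D_{j+1}\,\theta_j\,D_{j-1}\cdots D_0 .
\end{equation}
Each monomial of $W_m$ is a product of derivatives of the $\varphi_j$, of total order $m$. By \eqref{key}, each monomial of $\pb W_m$ is a product of one factor $\p^a\theta_j$ and derivatives of the $\varphi$'s, of total order $m-1$. So \eqref{decay} gives
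\begin{equation}\label{Wb}
|W_m|\le C\jb y^{-m},\qquad|\pb W_m|\le C\e^2\jb y^{1-m}\qquad\text{in }B_{R/2}.
\end{equation}

A smooth function $Y$ differs from the Cauchy transform of $\pb Y$ by a holomorphic function. By the maximum principle,
\begin{equation}\label{CP}
\sup_{B_{R/2}}|Y|\le\sup_{\p B_{R/2}}|Y|+\frac2\pi\sup_y\int_{B_{R/2}}\frac{|\pb Y(\eta)|}{|y-\eta|}\,d\eta .
\end{equation}
For $m\ge3$, take $Y=W_m$. The right side is $O(\e^2)$ by \eqref{Wb} and \eqref{pot}.

For $m=2$ this would lose a logarithm, so we take $Y=W_2-\bar y\,\pb W_2$. By \eqref{Wb}, $Y=W_2+O(\e^2)$. The coefficient of $\p^{n-1}$ in \eqref{key} is
\[
\pb W_2=-\sum_j\big((n-j)\,\p\theta_j+\theta_j\,\p\varphi_j\big).
\]
By \eqref{phi} and \eqref{decay}, $|\p\pb\varphi_j|\le C(\jb y^{-7/2}+\e^2)$. Hence $|\pb Y|=|y\,\pb^2W_2|\le C(\e^3+\e^2\jb y^{-5/2})$, and the right side of \eqref{CP} is again $O(\e^2)$. We have proved
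\begin{equation}\label{Wsmall}
W_m=O(\e^2)\quad\text{in }B_{R/2},\qquad2\le m\le n+1.
\end{equation}

\subsection*{Step 3. A Taylor polynomial gives the bubble}
Write $f\approx\tilde f$ if $f-\tilde f$ and each of its derivatives are $O(\e^2)$ on every fixed compact set. By \eqref{key}, $\pb W_m\approx0$. With \eqref{Wsmall} and interior estimates, this gives $W_m\approx0$.

The real function $\Phi=e^{\varphi_0}=e^{-w^1}$ satisfies $D_0\Phi=0$, and hence $\mathcal D\Phi=0$. Therefore $\p^{n+1}\Phi\approx0$ and, by conjugation, $\pb^{n+1}\Phi\approx0$. Let
\[
F(z)=\sum_{a,b=0}^n\frac{\p^a\pb^b\Phi(0)}{a!\,b!}\,z^a\bar z^b .
\]
The derivatives $\p^a\pb^b(\Phi-F)$ with $a,b\le n$ vanish at $0$. All the others, including all those of order $2n+1$, are $\approx0$. Taylor's formula gives $\Phi\approx F$.

The Hermitian coefficient matrix of $F$ converges to that of $\exp(-(U^\infty)^1)$, which is positive definite. By Cholesky factorization, $F=\sum_j\lambda_j|P_j|^2$ with $\lambda_j>0$ and $P_j$ monic of degree $j$. These data depend smoothly on the matrix, so they converge to the parameters of $U^\infty$. Multiply all $\lambda_j$ by a common factor, which tends to $1$, so that their product has the required value. This gives a bubble $U=U^k$ with $U^1=-\log F+\text{const}$. In particular $\Delta w^1\approx\Delta U^1$.

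Suppose that $\Delta w^j\approx\Delta U^j$ for all $j\le i$. By \eqref{eqw}, $e^{w_i}\approx-\Delta w^i\approx e^{U_i}$, and so $w_i\approx U_i$. The relation $w^{i+1}=2w^i-w^{i-1}-w_i$ then gives $\Delta w^{i+1}\approx\Delta U^{i+1}$. By induction,
\begin{equation}\label{close}
w_i\approx U_i,\qquad1\le i\le n.
\end{equation}

\subsection*{Step 4. Proof of (a) and (b)}
Let $\zeta=v-U$ and $\Lambda=\sup_{B_R}|\nabla\zeta|$, which is finite by Step 1. We have $w-U=\zeta+g(\e y)$. Evaluating \eqref{close} and its gradient at $0$ gives
\begin{equation}\label{zero}
|\zeta(0)|\le C\e^2,\qquad\e|\nabla g(0)|\le\Lambda+C\e^2 .
\end{equation}
Since $g(x)=\nabla g(0)\cdot x+O(|x|^2)$ in $B$, it follows that
\begin{equation}\label{wU}
|w-U|\le2\Lambda|y|+C\e^2\jb y^2\quad\text{in }B_R.
\end{equation}
Now $-\Delta\zeta^i=e^{w_i}-e^{U_i}$, so $|\Delta\zeta|\le C\jb y^{-7/2}|w-U|$ by \eqref{decay}.

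By Lemma \ref{bub}, the restriction of $\zeta$ to $\p B_R$ is a constant plus a function of the angle with $C^2$ norm $O(1/R)$. Its harmonic extension therefore has gradient $O(R^{-2})=O(\e^2)$. Apply Green's formula to $\zeta$. For a fixed $N\ge1$, use \eqref{close} in $B_N$, and use \eqref{wU} and \eqref{pot} outside $B_N$. This gives
\[
\Lambda\le C\e^2+C\sup_y\int_{B_R}\frac{\jb\eta^{-7/2}\,|w-U|(\eta)}{|y-\eta|}\,d\eta\le C_N\e^2+CN^{-3/2}\Lambda,
\]
where the last constant $C$ does not depend on $N$. Choosing $N$ large gives $\Lambda\le C\e^2$. By \eqref{zero}, both (a) and (b) follow.

\subsection*{Step 5. Proof of (c) and (d)}
Write $g_i(\e y)=\e^2q_i(y)+O(\e^3|y|^3)$, where $\e^2q_i$ is the Taylor polynomial of degree $2$. By (b), $q_i$ has bounded coefficients. Its second derivatives are those of $g_i$ at $0$. By \eqref{wU}, $w-U=O(\e^2\jb y^2)$, which is bounded in $B_R$. Expanding the exponential gives
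\begin{equation}\label{exp}
-\Delta\zeta^i=e^{w_i}-e^{U_i}=e^{U_i}(\zeta_i+\e^2q_i)+O(\e^3\jb y^{-1})\quad\text{in }B_R.
\end{equation}
Integrating \eqref{exp} and using (a), we obtain
\[
\int_{B_R}e^{w_i}=4\pi d_i+\e^2\int_{B_R}q_ie^{U_i}+O(\e^2).
\]
Here $e^{U_i}=b_i|y|^{-4}+O(|y|^{-5})$ at infinity, and the mean of $q_i$ over $|y|=r$ is $\frac14r^2\Delta\log h_i(0)$. This proves (c).

Next multiply \eqref{exp} by $\psi_i$, sum over $i$, and integrate. By \eqref{lin} and the symmetry of $A$,
\[
\e^2\sum_i\int_{B_R}q_ie^{U_i}\psi_i=\sum_i\int_{B_R}(\zeta_i\Delta\psi^i-\psi^i\Delta\zeta_i)+O(\e^3).
\]
The integral on the right is a boundary term. On $\p B_R$ we have $\zeta=O(\e)$, $\nabla\zeta=O(\e^2)$, $\psi=O(\e^2)$ and $\nabla\psi=O(\e^3)$, so this term is $O(\e^3)$. Also $\int_{|y|>R}|q_ie^{U_i}\psi_i|=O(\e^2)$. Hence $\sum_i\int_\C q_ie^{U_i}\psi_i=O(\e)$, which is (d) by \eqref{mom}. \qed

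\section{Proof of Theorem \ref{global}}\label{sec:global}

In the coordinate disc at $p_t^k$ put
\[
\Gamma(x)=8\pi\gamma(x,p_t^k)+8\pi\sum_{s\ne t}G(x,p_s^k)+\text{const},\qquad\beta_i=\frac{(A\rho)_i}{8\pi L},
\]
with the constant chosen so that $\Gamma(0)=0$. We have $\Delta\Gamma=8\pi Le^\nu$ and $\Delta\nu=-2Ke^\nu$. Hence
\[
\hat u_i=u_i-\beta_i\Gamma,\qquad\hat h_i=\rho_ih_ie^{\nu+\beta_i\Gamma}
\]
satisfy $\Delta\hat u_i+\sum_ja_{ij}\hat h_je^{\hat u_j}=0$, and $\Delta\log\hat h_i(0)=\kappa_{it}+8\pi L(\beta_i-1)$.

Let $\bar u_i$ be the mean of $u_i$, and normalize $G$ to have mean zero. Then
\begin{equation}\label{GM}
u_i-\bar u_i=\sum_ja_{ij}\int_MG(\cdot,\xi)\,\rho_jh_je^{u_j}\,dV(\xi).
\end{equation}
The right side is bounded on compact sets away from the blow-up points. So (H1)--(H3) hold for $\hat u$ and $\hat h$ with scale $\e_t$. Theorem \ref{local}(a) provides bubbles $U_t^k$ within $O(\e_t\jb y)$ of \eqref{resc}. In particular
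\begin{equation}\label{size}
e^{u_i}\asymp\e_t^2(\e_t+|x|)^{-4}\quad\text{for }|x|\le\sigma.
\end{equation}
Taking $|x|=\sigma$ shows that $\bar u_i=2\log\e_t+O(1)$ for every $t$. Thus $\e_t\asymp\e$, and $e^{u_i}=O(\e^2)$ outside the $L$ discs $\{|x|<\sigma/2\}$.

Summing Theorem \ref{local}(c) over $t$ now gives
\[
\rho_i=4\pi d_iL+\frac\pi2\sum_tb_i(U_t^k)\big(\kappa_{it}+8\pi L(\beta_i-1)\big)\e_t^2|\log\e|+O(\e^2).
\]
It follows first that $\beta_i=1+O(\e^2|\log\e|)$, and then that (i) holds with $c_{k,i,t}=\frac\pi2b_i(U_t^k)\e_t^2/\e^2$.

On each disc $\{|x|<\sigma/2\}$, the measure $\rho_jh_je^{u_j}dV$ has mass $4\pi d_j+O(\e)$. By \eqref{size}, the integral of $|x|$ against it is $O(\e)$. So on the circle $|x|=\sigma$ around $p_t^k$, \eqref{GM} gives
\[
u_i=\bar u_i+8\pi\sum_sG(\cdot,p_s^k)+O(\e)=\text{const}+\Gamma+O(\e).
\]
Thus $\hat u_i$ has oscillation $O(\e)$ on this circle, and its harmonic function $H_i$ is $O(\e)$. Consequently
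\[
g_i=\log h_i+\nu+\Gamma+\text{const}+O(\e)\quad\text{in }C^2(B_{\sigma/2}).
\]
Since $\nabla\nu(0)=0$, Theorem \ref{local}(b) gives (ii). Since $\nu+\Gamma$ does not depend on $i$, Theorem \ref{local}(d) gives (iii). \qed

\begin{rem}[Other choices of bubble]
In \cite{LWZ,LWZ2} the approximating bubble $\tilde U\to U^\infty$ is defined by $\tilde U^1=v^1$ at $n^2+2n$ fixed points. These are chosen so that evaluation at them is a local diffeomorphism on the parameter space. By (a), the parameters of $\tilde U$ and of our $U$ differ by $O(\e^2)$. By Lemma \ref{bub}, $U$ (in the uniform norm), $b_i$ and $T_{il}$ are locally Lipschitz in the parameters, as is $\nabla U$. So both theorems also hold with $\tilde U$. Finally, replacing $U$ by $U(s\,\cdot)+2\log s$ replaces $\psi$ by $s^2\psi(s\,\cdot)$ and leaves $T_{il}$ unchanged. So (iii) is the same whether one rescales by $\e_t$ or by $\e$.
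\end{rem}

\appendix
\section{The full sum in the $\p_z^2$ condition is necessary}

\begin{prop}
Let $n=3$ and let $M$ be the round sphere of area $1$. There are fixed positive smooth functions $h_i$ and a fully bubbling sequence for \eqref{toda}, with $L=1$, such that $\kappa_{21}=\kappa_{31}=0$ and $\p^2(\log h_3-\log h_2)(p_1)\ne0$. In particular, {\rm(iii)} fails for $l=3$ if the term $i=1$ is omitted.
\end{prop}

Only here do we use the nondegeneracy theorem of \cite{LWY}: \emph{every bounded solution of $\Delta\zeta^i+e^{U_i}\zeta_i=0$ on $\C$ is a derivative of $U$ along a direction in the parameter space.}

\begin{proof}
\emph{The coefficients.} Call a function symmetric if it is invariant under $z\mapsto-z$ and $z\mapsto\bar z$. For $\alpha=(\alpha_2,\alpha_3)\in\mathbb R^2$ let $U$ be the symmetric bubble with
\[
F=\lambda\big(1+|z|^2+|z^2+\alpha_3|^2+|z^3+\alpha_2z|^2\big),
\]
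where $\lambda$ is fixed by the normalization. For $l=2,3$ put $t_l(\alpha)=\re T_{1l}(U)=\lim_{r\to\infty}\int_{B_r}\p_{\alpha_l}\log F$. The Jacobian of $(t_2,t_3)$ at $\alpha=0$ is the matrix of the quadratic form
\[
\xi\mapsto2\int_\C\frac{(r^2\xi_2^2+\xi_3^2)S-(r^4\xi_2+r^2\xi_3)^2}{S^2},\qquad r=|z|,\quad S=1+r^2+r^4+r^6 .
\]
It is positive definite by the Cauchy--Schwarz inequality. So we can fix $\alpha^*$ near $0$ at which the Jacobian is invertible and $t_3(\alpha^*)\ne0$.

Put $s_1=0$, and define $s_2,s_3$ by $t_l(\alpha^*)+4\pi l(l-1)(s_l-s_{l-1})=0$. Then $s_3\ne s_2$. Let $q_1=|z|^2/4$, and let $q_l=s_l\re z^2$ for $l=2,3$. By \eqref{mom},
\begin{equation}\label{red}
\sum_i\int_\C q_ie^{U_i}\p_{\alpha_l}U_i=t_l(\alpha)-t_l(\alpha^*).
\end{equation}
Use a stereographic coordinate $x$, with $dV=\omega\,dx$ and $\omega=\pi^{-1}(1+|x|^2)^{-2}$. Choose positive smooth symmetric functions $h_i$ on $M$ with $h_i=e^{q_i}$ near $x=0$. Since $K=4\pi$, the assertions about $\kappa$ and $\p^2$ hold for any sequence whose only blow-up point is $0$.

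\emph{The solutions.} Put $\omega_\e(y)=\e^2\omega(\e y)$. We seek $\alpha$ near $\alpha^*$, $\tau\in\mathbb R^3$ and a symmetric $\zeta$, continuous on $\C\cup\{\infty\}$, such that
\begin{equation}\label{LS}
\Delta\zeta^i+e^{U_i}\zeta_i=\tau_i\omega_\e-\mathcal N_i,\qquad
\mathcal N_i=e^{U_i}\big(h_i(\e y)e^{\zeta_i}-1-\zeta_i\big).
\end{equation}
Since $\Delta\log\omega_\e=-8\pi\omega_\e$, the formulas $\rho_i=4\pi d_i+\tau_i$ and $\rho_ie^{u_i(\e y)}\omega_\e=e^{U_i+\zeta_i}$ then define a solution of \eqref{toda}.

After division by $\omega(y)$, we regard \eqref{LS} as an equation on the sphere. Its left side is a self-adjoint elliptic operator. By \eqref{CB}, $b_j=4j^2\lambda_{n-j}/\lambda_{n+1-j}$, so the $\log b_j$ can replace the $\lambda$'s as parameters. By nondegeneracy, the symmetric kernel is spanned by five functions. Three are $Z_j=\p U/\p\log b_j$, whose values at infinity are the standard basis vectors. The other two are $\p_{\alpha_l}U=O(\jb y^{-2})$.

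Let $\mathcal Sf$ be the solution orthogonal to the kernel whose right side is $f/\omega$ minus its projection on the kernel. Since $W^{2,4/3}\subset C^0$ on the sphere,
\[
\|\mathcal Sf\|_\infty\le C\|f\|_*,\qquad\|f\|_*=\|\jb yf\|_{L^{4/3}(\C)}.
\]
The operator $\mathcal S$ depends continuously on $\alpha$, because the kernel has constant dimension. Using $|h_i(\e y)-1|\le C\min(1,\e^2|y|^2)$, we compute
\[
\|\omega_\e\|_*\le C\e^{-1/2},\quad
\|e^{U_i}(h_i(\e\,\cdot)-1)\|_*\le C\e^{3/2},\quad
\|e^{U_i}(h_i(\e\,\cdot)-1)\|_{L^1}\le C\e^2|\log\e| .
\]
The probability density $\omega_\e$ concentrates at infinity. So the three conditions $\int(\tau\omega_\e-\mathcal N)\cdot Z_j=0$ determine $\tau$ linearly from $\mathcal N$, with $|\tau|\le C\|\mathcal N\|_{L^1}$.

On the symmetric functions with $\|\zeta\|_\infty\le\e^{5/4}$, the map $\zeta\mapsto\mathcal S(\tau\omega_\e-\mathcal N)$ therefore has size $O(\e^{3/2}|\log\e|)$ and Lipschitz constant $O(\e^{3/4})$. It has a unique fixed point, continuous in $\alpha$, with $\tau=O(\e^2|\log\e|)$. The fixed point solves \eqref{LS} provided that $\int(\mathcal N-\tau\omega_\e)\cdot\p_{\alpha_l}U=0$ for $l=2,3$.

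We have $h_i(\e y)-1=\e^2q_i(y)+O(\e^3|y|^3)$ on $\C$, and $\int\omega_\e\jb y^{-2}=O(\e^2|\log\e|)$. By \eqref{red}, uniformly for $\alpha$ near $\alpha^*$,
\[
\e^{-2}\int_\C(\mathcal N-\tau\omega_\e)\cdot\p_{\alpha_l}U=t_l(\alpha)-t_l(\alpha^*)+O(\e^{1/2}).
\]
By Brouwer degree these two expressions have a common zero $\alpha(\e)\to\alpha^*$.

The resulting solutions satisfy $e^{u_i}\asymp\e^2(1+|x|^2)^2(\e^2+|x|^2)^{-2}$. So $0$ is the only blow-up point, and the maximum is attained at distance $O(\e)$ from it. Since $\zeta\to0$ uniformly, the solutions are fully bubbling along a sequence $\e\to0$.
\end{proof}

\end{document}
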